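\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem,parskip}
\usepackage[square,semicolon]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Private Fair Division with No Dependence\\ on the Number of Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{differentially private} division of $m$ indivisible goods among $n$ agents with additive valuations. The whole allocation is published, and its distribution must barely change when one agent changes her value for one good. Fairness is measured by the number $c$ of goods up to which the allocation is \emph{envy-free} (EF$c$) or \emph{proportional} (PROP$c$). All known guarantees grow with $m$, even for two agents, and for connected allocations this growth is unavoidable. We show that for unrestricted allocations it can be removed entirely. With privacy parameter $\eps$ and failure probability $\beta$, we obtain PROP$c$ for $c=O(\log(n/\beta)/\eps)$, and we prove a matching lower bound. For any fixed number of agents we obtain EF$c$ with the optimal $c=O(\log(1/\beta)/\eps)$. For general $n$ we achieve, with high probability, the stronger notion of \emph{consensus} EF$c$ for $c=O((\sqrt n+1/\eps)\log n)$, which is within a logarithmic factor of the optimum for that notion. Our approach relies on a Fourier-analytic inequality showing that one draw from an exponential mechanism balances arbitrarily many vectors, and on a randomized way of handling values of unknown scale.
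\end{abstract}

\section{Introduction}

This work is about allocating indivisible goods fairly while protecting the preferences of the participants. When privacy is not a concern, the basic guarantees are well understood; see the survey of \citet{survey}. Envy cannot always be avoided, but there is always an allocation in which any envy disappears after the removal of a single good \citep{LMMS04}. Such an allocation, however, may reveal a lot. If the goods are time slots, for instance, a published schedule says something about who is available when.

\citet{MS23} addressed this issue through \emph{differential privacy} \citep{DMNS06}. They showed that hiding the entire valuation of an agent rules out strong fairness guarantees, whereas hiding each individual value does not. Under the latter requirement, known as \emph{entry-level} privacy, and for a fixed privacy parameter, they obtained envy-freeness up to $O(n\log m)$ goods and proportionality up to $O(\log m)$ goods. They also proved that a logarithmic dependence on $m$ is necessary if the bundles must be intervals of a line. Recently, \citet{DlT26} obtained envy-freeness up to $O(\sqrt n+\log^3 m)$ goods for additive valuations, even in the consensus sense, and showed that $\Omega(\log n)$ goods are necessary without any restriction on the bundles.

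These results leave a basic question open. Every upper bound grows with the number of goods, but no lower bound for unrestricted bundles does. \emph{Does private fair division become harder as goods are added?} Even for two agents, the answer was only known to lie between a constant and $O(\log m)$.

There are two reasons to expect some dependence on $m$. First, the known algorithms either search over many cut points or allocate the goods in many rounds, and both consume privacy. Second, fairness up to $c$ goods is invariant under scaling. The error that an agent can tolerate is determined by her best goods, and changing a few values can alter it by an arbitrary factor. We show that both obstacles can be overcome.

\subsection{Our Contribution}

We answer the question negatively for additive valuations. Our algorithms satisfy pure $\eps$-differential privacy, accept arbitrary non-negative values, and fail with probability at most $\beta$. The results are the following.

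\begin{enumerate}[leftmargin=18pt,itemsep=2pt]
\item \textbf{A lower bound for proportionality.} In Section~\ref{sec:lower} we show that PROP$c$ requires $c=\Omega(\log(n/\beta)/\eps)$. This extends the lower bound of \citet{DlT26} from envy-freeness to a weaker notion.

\item \textbf{Private balancing of arbitrarily many goods.} Section~\ref{sec:framework} contains our main technical tool. We analyze an exponential mechanism that colors all columns of a matrix at once, and we bound its error in each row independently of the number of columns.

\item \textbf{Fairness guarantees independent of $m$.} In Section~\ref{sec:general} we obtain PROP$c$ with the optimal $c=O(\log(n/\beta)/\eps)$. We also obtain consensus EF$c$, and hence EF$c$, with
\[
c=O\Big(\sqrt{n\log n\,\log(n/\beta)}+\frac{\log(n/\beta)}{\eps}\Big).
\]
This is optimal for every fixed $n$. For consensus it is always within a factor $O(\log n)$ of optimal.
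\end{enumerate}

We do not determine the optimal dependence on $n$ for envy-freeness. In particular, for fixed $\eps$ and polynomially small $\beta$ our bound is $O(\sqrt n\log n)$, so the bound of \citet{DlT26} remains smaller, by at most a factor $O(\log n)$, when $\log^3m=o(\sqrt n\log n)$. Like the earlier algorithms for envy-freeness with arbitrary values, ours may need exponential time.

\subsection{Further related work}

\noindent\textbf{Private allocation.}
The work closest to ours is that of \citet{DlT26}. He also samples from an exponential mechanism \citep{MT07} whose weight is a product of smooth row factors, analyzes it one row at a time, and spends less privacy on the early splits of a recursion. His sampler produces \emph{partial} colorings in the style of \citet{Spe85} and is applied repeatedly, whereas ours produces a full coloring. He also gives a polynomial-time algorithm for values from a public finite alphabet, with a guarantee polylogarithmic in $m$ and in the alphabet size. \citet{HHRRW14} study welfare under the weaker requirement of joint differential privacy.

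\noindent\textbf{Discrepancy and fair division.}
\citet{MS22} derived consensus fairness from discrepancy by balancing the number of an agent's best goods and the value of her remaining goods. We use this idea in Section~\ref{sec:general}. Even without privacy, consensus EF$c$ requires $c=\Omega(\sqrt n)$ \citep{MM25}. To pass from two colors to many, we use the bit-by-bit rounding of \citet{LSV86} and the recursion of \citet{DS03}. Sorting values into geometric levels is also a standard device. \citet{AGMP26}, for example, round values to such levels in online fair division, at a multiplicative loss. We keep the exact values within each level.

\noindent\textbf{Fourier methods and other tools.}
Fourier inversion was used to find balanced objects in highly symmetric systems by \citet{KLP17} and in random systems by \citet{HR19}. Our matrices are worst-case, and we control the Fourier integral through a decomposition into convex cells, reminiscent of the nearest-plane method of \citet{Bab86}. The determinant argument of Lemma~\ref{lem:tame} is the usual one for online leverage scores \citep{CMP16}. The random activation of levels in Section~\ref{sec:general} is a form of privacy amplification by subsampling \citep{KLNRS11}.

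\section{Preliminaries}\label{sec:prelim}

Write $[z]=\{1,\dots,z\}$. The agents form the set $N=[n]$, where $n\ge2$, and the goods form the set $M=[m]$. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. We consider ordered partitions $(A_1,\dots,A_k)$ of $M$ into $k\ge2$ possibly empty \emph{bundles}. An \emph{allocation} is a partition with $k=n$ in which agent $i$ receives $A_i$.

\begin{definition}[EF$c$ and PROP$c$]
An allocation is \emph{EF$c$} if for all $i,j\in N$ there is $S\subseteq A_j$ with $|S|\le c$ and $v_i(A_i)\ge v_i(A_j\setminus S)$. It is \emph{PROP$c$} if for all $i\in N$ there is $S\subseteq M\setminus A_i$ with $|S|\le c$ and $v_i(A_i\cup S)\ge v_i(M)/n$.
\end{definition}

\begin{definition}[Consensus EF$c$]
A partition $(A_1,\dots,A_k)$ is \emph{consensus EF$c$} if for all $i\in N$ and $a,a'\in[k]$ there is $S\subseteq A_{a'}$ with $|S|\le c$ and $v_i(A_a)\ge v_i(A_{a'}\setminus S)$.
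\end{definition}

For $k=n$, consensus EF$c$ implies EF$c$. In turn, EF$c$ implies PROP$c$, by averaging the $n$ inequalities of an agent.

\subsection{Private Fair Division}

\begin{definition}[Entry-level privacy]
Two instances are \emph{adjacent} if they differ in a single value $v_i(g)$, by an arbitrary amount. A randomized algorithm is \emph{$\eps$-DP} if the probabilities of any output on two adjacent instances are within a factor $e^\eps$ of each other.
\end{definition}

Throughout, $\eps\in(0,1]$ and $\beta\in(0,1/2]$. The parameters $n,m,k,\eps,\beta$ are public, and only the final partition is released. Algorithms may sample exactly from explicitly specified distributions. The constants hidden in asymptotic notation are absolute, unless we say that $n$ is fixed.

For a random variable $Y$ and an integer $p\ge1$, let $\|Y\|_p=(\E|Y|^p)^{1/p}$. Markov's inequality gives
\begin{equation}\label{eq:markov}
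\Pr\big[\,|Y|>e\|Y\|_p\,\big]\le e^{-p}.
\end{equation}
We denote by $\gamma_w$ the density of the centered Gaussian with variance $w$, whose $p$-norm is at most $\sqrt{wp}$. The Laplace distribution with \emph{rate} $\lambda$ has density $\frac\lambda2e^{-\lambda|y|}$ and $p$-norm at most $p/\lambda$. This density is the mixture $\E\,\gamma_{2\xi/\lambda^2}$, where $\xi$ is exponential with mean $1$, as both have Fourier transform $1/(1+\theta^2/\lambda^2)$. For matrices of the same shape, $\dist(X,X')$ is the sum of the absolute values of the entries of $X-X'$.

\section{An Impossibility Result Setting the Benchmark}\label{sec:lower}

We first identify the best guarantee that one could hope for. The comparison with independent biased bits in the next proof follows \citet{DlT26}. For proportionality, an agent has to fall behind the average of the other bundles, and not merely behind one of them.

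\begin{theorem}\label{thm:lower}
There is an absolute constant $\Lambda_0$ with the following property. Let $\Lambda=\ln(n/\beta)\ge\Lambda_0$ and $m\ge n\Lambda/\eps^2$. If an $\eps$-DP algorithm outputs a PROP$c$ allocation with probability at least $1-\beta$ on every instance with values in $\{0,1\}$, then $c=\Omega(\Lambda/\eps)$.
\end{theorem}

\begin{proof}
Let $t=\lfloor\Lambda/(1400\eps^2)\rfloor$ and suppose that $c<\eps t/400$. Draw all values for the first $nt$ goods as independent uniform bits, and set all other values to $0$. We show that, conditioned on any possible output $(A_1,\dots,A_n)$, this output violates PROP$c$ with probability greater than $\beta$. By averaging, the algorithm then fails with probability greater than $\beta$ on some instance.

Let $m_i=|A_i\cap[nt]|$, $I_i=v_i(A_i)$ and $O_i=v_i(M\setminus A_i)/(n-1)$. Since $v_i(M)/n-v_i(A_i)=(1-1/n)(O_i-I_i)$, the event
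\[
F_i=\{O_i-I_i\ge\eps t/200\}
\]
implies a violation of PROP$c$. Put $\zeta=e^{-\eps}$ and $\rho=\zeta/(1+\zeta)$. Then $\rho\ge1/4$, $1-\rho=\rho/\zeta$ and $1-\zeta\ge\eps/2$.

By privacy and Bayes' rule, given the output and all other bits, each bit equals $1$ with probability in $[\rho,1-\rho]$. The same then holds given the output and any subset of the other bits. Each $F_i$ is decreasing in agent $i$'s bits inside $A_i$ and increasing in her bits outside $A_i$. Coupling the bits one at a time, we see that the probability of $\bigcup_iF_i$ does not increase if all bits become independent, with $v_i(g)$ having mean $1-\rho$ for $g\in A_i$ and mean $\rho$ otherwise. We work in this model from now on, so the events $F_i$ are independent.

If $m_i\le2t$, then $O_i$ and $I_i$ are independent and each has variance at most $t/2$. The choice of $\Lambda_0$ makes $\eps^2t$ as large as we like. Hence, by Chebyshev's inequality, a deviation by a fixed multiple of $\eps t$ has probability less than $1/2$.

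Suppose first that $m_i\le\zeta^2t$ for some $i$. Then $\E[O_i-I_i]\ge\rho t-\rho\zeta t\ge\eps t/8$, and so $\Pr[F_i]>1/2\ge\beta$.

Otherwise, Markov's inequality for the positive numbers $m_i-\zeta^2t$ gives at least $n/2$ agents with $m_i\le(2-\zeta^2)t\le\min\{2t,\,t/\zeta^2\}$. Fix such an agent. Since $\E O_i\ge\rho\zeta^2t$, we have $O_i\ge\rho\zeta^3t$ with probability at least $1/2$. Together with the event $T=\{I_i\le\rho\zeta^4t\}$ this implies $F_i$, because $\rho\zeta^3(1-\zeta)\ge\eps/(8e^3)$.

If the bits in $I_i$ had mean $\rho\zeta^7$, then $\E I_i\le\rho\zeta^5t$, and $T$ would have probability at least $1/2$. The KL divergence of such a bit from a bit of mean $\rho/\zeta$ is at most the $\chi^2$-divergence, which is $(1-\zeta^8)^2/\zeta\le175\eps^2$. The total divergence is therefore at most $350\eps^2t\le\Lambda/4$. By the data processing inequality, $\Lambda/4\ge\frac12\ln(1/\Pr[T])-\ln2$. It follows that
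\[
\Pr[F_i]\ge\tfrac12\Pr[T]\ge\tfrac18e^{-\Lambda/2}\ge4e^{-\Lambda}=4\beta/n .
\]
Thus some $F_i$ occurs with probability at least $1-e^{-2\beta}>\beta$.
\end{proof}

\section{A Fourier-Analytic Framework}\label{sec:framework}

In this section we balance matrices with bounded entries, whose columns are the goods. Every agent may own many rows, because in Section~\ref{sec:general} she will use separate rows for values of different scales.

\begin{definition}[Layered matrices]
A matrix $X$ with entries in $[0,1]$ is \emph{layered} if its rows have distinct labels $(i,t)$, where $i$ is an agent and $t\in\Z_{\ge0}$, and every column has at most one non-zero entry in the rows of each agent. For a row $r$ and a set $S$ of columns, let $X_r(S)=\sum_{g\in S}X_{rg}$.
\end{definition}

Each row $r$ comes with a \emph{width} $\sigma_r>0$, which specifies how much error we tolerate in it. To treat all fairness notions together, we give each bundle $a\in[k]$ a public set $N_a\subseteq N$ of at most $d$ \emph{observers}, and we ask that the bundle have the right value in their rows. Consensus corresponds to $N_a=N$, and proportionality to $N_a=\{a\}$.

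\begin{theorem}\label{thm:split}
Let $p\ge2$ and $d\ge1$ be integers, $q\in(0,1]$, and $\sigma=40\sqrt{d\ln(2dp)}$. Sign-and-Split (Algorithm~\ref{alg:split}) has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For matrices $X,X'$ with the same row labels and widths, the probabilities of any output are within a factor $e^{q\dist(X,X')}$ of each other. Deleting a zero row, or renumbering the rows of an agent while keeping their widths, does not affect the output distribution.
\item If $X$ is layered and $\sigma_{i,t}\ge\sigma(1+t/p)$ for all rows, then for every bundle $a$ and every row $r$ of an agent in $N_a$,
\[
\big\|X_r(A_a)-X_r(M)/k\big\|_p=O\big(\sigma_r\sqrt p+p/q\big).
\]
\end{enumerate}
\end{theorem}

\subsection{The Basic Case of Two Bundles}

A split into two bundles is a \emph{signing} $\chi\in\{-1,1\}^m$, and its imbalance is $X\chi$. Let $X$ have $D$ rows and fix $\lambda>0$. Let $\varphi_r$ be the convolution of $\gamma_{\sigma_r^2}$ with the Laplace density of rate $\lambda$. The \emph{signing distribution} with rate $\lambda$ is
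\begin{equation}\label{eq:gibbs}
\Pr[\chi]\ \propto\ \prod_{r}\varphi_r\big((X\chi)_r\big).
\end{equation}
The Laplace part provides privacy. The difficulty lies in accuracy, since the other rows might jointly push a given row far from zero. The Gaussian part prevents this under the following condition.

\begin{definition}[Tame matrices]
A matrix with widths $(\sigma_r)$ is \emph{tame} if its non-zero columns can be ordered as $x_1,x_2,\dots$ so that
\[
\sum_j e^{-1/(32\ell_j)}\le\frac1{10},\qquad\text{where}\quad
\ell_j=x_j^\top\Big(\diag(\sigma_r^2)+\sum_{l<j}x_lx_l^\top\Big)^{-1}x_j .
\]
\end{definition}

The next lemma is the core of the paper. It says that, after Gaussian smoothing, no imbalance of a uniform signing is more than twice as likely as zero.

\begin{lemma}\label{lem:peak}
Let $X$ be tame and let $w_r\ge\sigma_r^2$ for all $r$. For $y\in\R^D$ and a uniform signing $\chi$, define $Z_w(y)=\E_\chi\prod_r\gamma_{w_r}((X\chi)_r-y_r)$. Then $Z_w(y)\le2Z_w(0)$.
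\end{lemma}

The proof uses the midpoint form of the Pr\'ekopa--Leindler inequality.

\begin{theorem}[Pr\'ekopa--Leindler; see \citealp{Gar02}]\label{thm:PL}
If $f_1,f_2,f_3:\R^D\to\R_{\ge0}$ are integrable and $f_3(\frac{x+y}2)\ge\sqrt{f_1(x)f_2(y)}$ for all $x,y$, then $\int f_3\ge\big(\int f_1\int f_2\big)^{1/2}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:peak}]
Zero columns play no role, so let $x_1,\dots,x_m$ be the columns, in the order given by tameness. With $W=\diag(w_r)$, Fourier inversion gives
\[
(2\pi)^DZ_w(y)=\int_{\R^D}e^{-\mathrm i\,\theta\cdot y}\,e^{-\theta^\top W\theta/2}\prod_j\cos(\theta\cdot x_j)\,d\theta .
\]
Let $F(\theta)=e^{-\theta^\top W\theta/2}\prod_j|\cos(\theta\cdot x_j)|$ and $K=\{\theta:|\theta\cdot x_j|\le1/4\text{ for all }j\}$. We will prove that
\begin{equation}\label{eq:central}
\int_{\R^D\setminus K}F\le\frac13\int_KF .
\end{equation}
All cosines are positive on $K$. So \eqref{eq:central} gives $(2\pi)^DZ_w(0)\ge\frac23\int_KF$ and $(2\pi)^DZ_w(y)\le\frac43\int_KF$, as required.

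\emph{A one-dimensional inequality.} For every closed interval $I$ of length $1/2$ there is a number $c_I$ such that
\begin{equation}\label{eq:cos}
\sqrt{|\cos s\,\cos s'|}\le\cos\Big(\frac{s-s'}2\Big)\exp\Big(-\frac12\Big(\frac{s+s'}2-c_I\Big)^2\Big)\qquad\text{for all }s,s'\in I .
\end{equation}
If $I$ contains a zero of the cosine, let $c_I$ be its midpoint. The left side is then at most $1/2$, and the right side is at least $\cos(1/4)e^{-1/32}>1/2$. Otherwise, choose $c_I\in\pi\Z$ with $I\subseteq(c_I-\pi/2,c_I+\pi/2)$. Writing $s=\mu+\delta$ and $s'=\mu-\delta$, we have
\[
0\le\cos s\cos s'=\cos^2\mu\cos^2\delta-\sin^2\mu\sin^2\delta\le\cos^2\mu\cos^2\delta ,
\]
and $|\cos\mu|=\cos(\mu-c_I)\le e^{-(\mu-c_I)^2/2}$. This proves \eqref{eq:cos}. Note that $c_I=0$ for $I=[-1/4,1/4]$.

\emph{A tree of convex cells.} We build a tree of depth $m$. A node at depth $j$ consists of a non-empty closed convex set $\Omega$ and a function of the form
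\[
Q(\theta)=\theta^\top W\theta+\sum_{l\le j}(\theta\cdot x_l-c_l)^2 .
\]
Its \emph{cost} is $\Phi=\min_\Omega Q$. The root has $\Omega=\R^D$ and cost $0$. Consider a node at depth $j-1$, and let $z$ be the unique minimizer of $Q$ on $\Omega$. For each $\kappa\in\Z$, let $I_\kappa$ be the closed interval of length $1/2$ centered at $z\cdot x_j+\kappa/2$. Child $\kappa$ has the set $\{\theta\in\Omega:\theta\cdot x_j\in I_\kappa\}$ and uses $c_j=c_{I_\kappa}$. Children with empty sets are discarded.

The leaves cover $\R^D$. Along the path that always takes $\kappa=0$, every minimizer and every $c_j$ equals $0$. This path therefore ends at a leaf with set $K$ and cost $0$, which we call \emph{central}.

Return to a node at depth $j-1$ and put $H=W+\sum_{l<j}x_lx_l^\top$. For $\theta\in\Omega$, optimality of $z$ gives $\nabla Q(z)\cdot(\theta-z)\ge0$. Moreover, $x_j^\top H^{-1}x_j\le\ell_j$, because $w_r\ge\sigma_r^2$. By Cauchy--Schwarz,
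\[
Q(\theta)\ge\Phi+(\theta-z)^\top H(\theta-z)\ge\Phi+\frac{((\theta-z)\cdot x_j)^2}{\ell_j}.
\]
Hence child $0$ has cost at least $\Phi$, and child $\kappa\ne0$ has cost at least $\Phi+(2|\kappa|-1)^2/(16\ell_j)\ge\Phi+|\kappa|/(16\ell_j)$. Let $\rho_j=e^{-1/(32\ell_j)}\le1/10$. Passing from depth $j-1$ to depth $j$ multiplies the sum of $e^{-\Phi/2}$ over all nodes by at most $\sum_{\kappa\in\Z}\rho_j^{|\kappa|}\le e^{20\rho_j/9}$. Since the central leaf contributes exactly $1$, tameness yields
\begin{equation}\label{eq:leaves}
\sum_{\text{non-central leaves}}e^{-\Phi/2}\le e^{2/9}-1<\frac13 .
\end{equation}

\emph{The mass of a cell.} Fix a leaf $(\Omega,Q)$ and let $\theta,\theta'\in\Omega$. For each $j$, the numbers $\theta\cdot x_j$ and $\theta'\cdot x_j$ lie in the same interval of length $1/2$, so $(\theta-\theta')/2\in K$. Multiplying \eqref{eq:cos} over $j$ and applying the parallelogram law to $W$, we get
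\[
\sqrt{F(\theta)F(\theta')}\le F\Big(\frac{\theta-\theta'}2\Big)\exp\Big(-\frac12Q\Big(\frac{\theta+\theta'}2\Big)\Big)\le e^{-\Phi/2}F\Big(\frac{\theta-\theta'}2\Big),
\]
where the last step uses the convexity of $\Omega$. Theorem~\ref{thm:PL}, with $f_1=F\mathbf 1_\Omega$, $f_2(\theta)=f_1(-\theta)$ and $f_3=e^{-\Phi/2}F\mathbf 1_K$, gives $\int_\Omega F\le e^{-\Phi/2}\int_KF$. Summing over the non-central leaves and using \eqref{eq:leaves} proves \eqref{eq:central}.
\end{proof}

We can now analyze the signing distribution.

\begin{lemma}\label{lem:sign}
For fixed widths, replacing $X$ by $X'$ changes each probability in \eqref{eq:gibbs} by a factor of at most $e^{2\lambda\dist(X,X')}$. If $X$ is tame and $\chi$ is drawn from \eqref{eq:gibbs}, then $\|(X\chi)_r\|_p=O(\sigma_r\sqrt p+p/\lambda)$ for every row $r$ and every integer $p\ge1$.
\end{lemma}

\begin{proof}
The Laplace density changes by a factor of at most $e^{\lambda|s|}$ under a shift by $s$, and $\varphi_r$ inherits this property. So each weight in \eqref{eq:gibbs}, and hence also their sum, changes by a factor of at most $e^{\lambda\dist(X,X')}$. This proves the first claim.

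For the second, fix $r$ and let $S=(X\chi)_r$. Define a finite measure $\mu$ on $\R$ and a function $f$ by
\[
\mu(J)=2^{-m}\!\!\sum_{\chi:\,(X\chi)_r\in J}\ \prod_{r'\ne r}\varphi_{r'}\big((X\chi)_{r'}\big),\qquad f(y)=\int\varphi_r(s-y)\,\mu(ds).
\]
Then $\Pr[S\in J]=\int_J\varphi_r\,d\mu\,/f(0)$. Every $\varphi_{r'}$ is a mixture of centered Gaussian densities of variance at least $\sigma_{r'}^2$. In particular, $\varphi_r$ is even and non-increasing on $[0,\infty)$. Averaging Lemma~\ref{lem:peak} over these variances shows that $f(y)\le2f(0)$ for all $y$.

Let $Y$ have density $\varphi_r$ and put $L=2\|Y\|_p$, so that $\Pr[|Y|\le L]\ge1/2$. If $J$ is an interval of length $L$ and $J^+$ is the concentric interval of length $3L$, then
\[
\mu(J)/2\le\int_{J^+}f(y)\,dy\le6Lf(0).
\]
Consequently, for every integer $\kappa\ge1$,
\[
\Pr\big[\kappa L\le|S|<(\kappa+1)L\big]\le24L\,\varphi_r(\kappa L)\le12\Pr\big[(\kappa-1)L\le|Y|<\kappa L\big].
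\]
Summing over $\kappa$ gives $\E|S|^p\le L^p+12\,\E(|Y|+2L)^p$. Thus $\|S\|_p=O(\|Y\|_p)$, and $\|Y\|_p\le\sigma_r\sqrt p+p/\lambda$.
\end{proof}

It remains to see that moderate widths make a layered matrix tame, however many rows and columns it has. This is the reason for letting the widths grow with $t$.

\begin{lemma}\label{lem:tame}
Let $p\ge2$ and $d\ge1$, and let $X$ be a layered matrix whose rows belong to at most $d$ agents. If $\sigma_{i,t}\ge\sigma_0(1+t/p)$ for all rows, where $\sigma_0\ge\sqrt{800\,d\ln(2dp)}$, then $X$ is tame.
\end{lemma}

\begin{proof}
Order the non-zero columns greedily, choosing $x_j$ among the remaining columns so as to maximize $\ell_j$. The matrix that is inverted in the definition of $\ell_j$ only grows with $j$, and every column has at most $d$ non-zero entries. Therefore
\[
1\ge\frac1{800\ln(2dp)}\ge\ell_1\ge\ell_2\ge\cdots .
\]
Let $\tilde x_l$ be $x_l$ with each coordinate $r$ divided by $\sigma_r$, and let $H_j=\mathrm{Id}+\sum_{l\le j}\tilde x_l\tilde x_l^\top$. By the matrix determinant lemma, $\ln\det H_j=\sum_{l\le j}\ln(1+\ell_l)\ge j\ell_j/2$. On the other hand, Hadamard's inequality and $\sigma_{i,t}\ge(t+1)/p$ give
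\[
\ln\det H_j\le d\sum_{t\ge0}\ln\Big(1+\frac{jp^2}{(t+1)^2}\Big)\le d\int_0^\infty\ln\Big(1+\frac{jp^2}{z^2}\Big)dz=\pi dp\sqrt j .
\]
So $\ell_j\le2\pi dp/\sqrt j$. Averaging the two lower bounds on $1/\ell_j$ yields $1/(32\ell_j)\ge12\ln(2dp)+\sqrt j/(128\pi dp)$. Since $\sum_{j\ge1}e^{-\sqrt j/L}\le2L^2$ for all $L>0$, and $2dp\ge4$, we conclude that
\[
\sum_je^{-1/(32\ell_j)}\le\frac{2(128\pi dp)^2}{(2dp)^{12}}\le\frac{8192\,\pi^2}{4^{10}}<\frac1{10}.\qedhere
\]
\end{proof}

\subsection{From Two Bundles to Many}

Algorithm~\ref{alg:split} halves the set of bundles recursively, starting from $U=M$ and $B=[k]$. At each node it divides the goods fractionally in the correct ratio and then removes one binary digit at a time. Errors at low-order digits, and at nodes close to the root, have little effect on the final bundles. These steps can therefore use a small rate.

\begin{algorithm}[ht]
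\caption{Sign-and-Split$(U,B)$, for a matrix $X$, widths $(\sigma_r)$, observers $(N_a)$ and $q\in(0,1]$}\label{alg:split}
\begin{algorithmic}[1]
\If{$B=\{a\}$} set $A_a\gets U$ and \textbf{return} \EndIf
\State Let $h=|B|$, and let $B'$ consist of the first $\lfloor h/2\rfloor$ elements of $B$
\State $\bar u\gets\lceil\log_2m\rceil+1$, and $y_g\gets2^{-\bar u}\lfloor2^{\bar u}|B'|/h\rfloor$ for all $g\in U$
\For{$u=\bar u,\bar u-1,\dots,1$}
\State $J\gets\{g\in U:2^uy_g\text{ is odd}\}$
\State Let $X^{\circ}$ be $X$ restricted to the columns $J$ and the rows of the agents in $\bigcup_{a\in B}N_a$
\State Draw $\chi$ from \eqref{eq:gibbs} for $X^{\circ}$, with widths $h^{3/4}\sigma_r$ and rate $\lambda_{h,u}=q/(20\sqrt{h2^u})$\label{line:draw}
\State $y_g\gets y_g+2^{-u}\chi_g$ for all $g\in J$
\EndFor
\State Run Sign-and-Split$(\{g\in U:y_g=1\},B')$ and Sign-and-Split$(\{g\in U:y_g=0\},B\setminus B')$
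\end{algorithmic}
\end{algorithm}

After iteration $u$, every $y_g$ is a multiple of $2^{1-u}$ in $[0,1]$, so the algorithm returns a partition. A child of a node with $h\ge2$ bundles has between $h/3$ and $2h/3$ bundles.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
(a) Fix a possible sequence of all the signings drawn. It determines the columns used by each draw, and its probability is the product of the probabilities of the draws. A given column takes part only in draws along one root-to-leaf path. The rates of these draws sum to at most
\[
\frac q{20}\cdot\frac{2^{-1/2}}{1-\sqrt{2/3}}\cdot\sum_{u\ge1}2^{-u/2}<\frac q2 .
\]
By Lemma~\ref{lem:sign}, the probability of the sequence changes by a factor of at most $e^{q\dist(X,X')}$. Summing over sequences proves the first claim. A zero row contributes a constant factor to \eqref{eq:gibbs}, and the algorithm never uses the index $t$ of a row, which proves the second.

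(b) Consider a node $(U,B)$ with $a\in B$ and $h=|B|\ge2$. Its draws involve at most $dh$ agents and include row $r$. Since
\[
(h^{3/4}\sigma)^2=1600\,dh\sqrt h\,\ln(2dp)\ge800\,dh\ln(2dhp),
\]
Lemma~\ref{lem:tame} shows that the matrix in line~\ref{line:draw} is tame, whatever happened earlier. Let $U'$ be the set of goods passed to the child containing $a$, and let $h'$ be the number of bundles of that child. The initial truncation to $\bar u$ digits causes an error of at most $1$ in row $r$. By Lemma~\ref{lem:sign} and Minkowski's inequality,
\[
\Big\|X_r(U')-\frac{h'}hX_r(U)\Big\|_p\le1+\sum_{u\ge1}2^{-u}\,O\Big(h^{3/4}\sigma_r\sqrt p+\frac p{\lambda_{h,u}}\Big)=O\Big(h^{3/4}\Big(\sigma_r\sqrt p+\frac pq\Big)\Big).
\]
The quantity $X_r(A_a)-X_r(M)/k$ is the telescoping sum of $X_r(U')/h'-X_r(U)/h$ along the path to $a$. As $h'\ge h/3$, the term of a node with $h$ bundles has $p$-norm $O(h^{-1/4}(\sigma_r\sqrt p+p/q))$. The values of $h$ decrease geometrically along the path, so the factors $h^{-1/4}$ sum to $O(1)$.
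\end{proof}

From now on we set $p=\lceil\ln(2nk/\beta)\rceil$. By treating the cases $p\le d^2$ and $p>d^2$ separately, we see that
\begin{equation}\label{eq:simplify}
\sigma\sqrt p+p/q=O\big(\sqrt{dp\ln(2d)}+p/q\big).
\end{equation}
Take one row of width $\sigma$ per agent, $N_a=N$ and $q=\eps$. Theorem~\ref{thm:split}, \eqref{eq:markov} and a union bound then give a guarantee for private multicolor discrepancy. The earlier bound for this problem is $O(\sqrt n+\eps^{-1}\log^2m\,\log(nkm/\beta))$ \citep{DlT26}.

\begin{corollary}
There is an $\eps$-DP algorithm that, given $X\in[0,1]^{n\times m}$, outputs a partition into $k$ bundles which with probability at least $1-\beta$ satisfies
\[
\max_{i,a}\big|X_i(A_a)-X_i(M)/k\big|=O\big(\sqrt{n\log n\,\log(nk/\beta)}+\log(nk/\beta)/\eps\big).
\]
\end{corollary}

\section{Arbitrary Additive Valuations}\label{sec:general}

An additive error bound does not yet imply fairness up to a few goods, since the goods may be worth much less than the error. We now remove the need to know the scale of the values and prove our main results.

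\begin{theorem}\label{thm:ef}
For all $n,k\ge2$ and all $m$, Level-and-Split (Algorithm~\ref{alg:main}) with $N_a=N$ for all $a$ is $\eps$-DP, and with probability at least $1-\beta$ its output is consensus EF$c$ for
\[
c=O\Big(\sqrt{n\log n\,\log(nk/\beta)}+\frac{\log(nk/\beta)}\eps\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:prop}
For all $n\ge2$ and all $m$, Level-and-Split with $k=n$ and $N_a=\{a\}$ is $\eps$-DP, and with probability at least $1-\beta$ its output is PROP$c$ for $c=O(\log(n/\beta)/\eps)$.
\end{theorem}

The algorithm never tries to identify the relevant scale of an agent. It sets aside her best goods and balances the others separately at each scale. The errors then form a geometric series, so we can afford the growing widths that Theorem~\ref{thm:split} requires.

Growing widths create a privacy problem, because a new scale shifts the positions, and hence the widths, of all lower scales. We solve it in two steps. First, we make the increments between consecutive widths random, so that such a shift increases probabilities by only a constant factor. Second, we use each scale only with some probability, so that a single good rarely causes a shift.

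For the increments we use the distribution $\nu$ on the positive integers given by $\nu(z)=c_\nu2^{-z}z^{-2}$, where $c_\nu\le2$ is the normalizing constant. It has $p$-norm $O(p)$. Moreover, the sum of two independent samples satisfies
\begin{equation}\label{eq:conv}
(\nu*\nu)(z)=c_\nu^2\,2^{-z}\sum_{l=1}^{z-1}\frac1{l^2(z-l)^2}\le c_\nu^2\,2^{-z}\cdot2\cdot\frac4{z^2}\cdot\frac{\pi^2}6\le27\,\nu(z).
\end{equation}

Let $d=\max_a|N_a|$, and let $p$ and $\sigma$ be as in Section~\ref{sec:framework}. Put
\[
q=\eps/300,\qquad b=\big\lceil C(\sigma\sqrt p+p/q)\big\rceil ,
\]
where $C$ is a large absolute constant, determined in Lemma~\ref{lem:accuracy}.

\begin{algorithm}[ht]
\caption{Level-and-Split$(v_1,\dots,v_n;\,N_1,\dots,N_k)$}\label{alg:main}
\begin{algorithmic}[1]
\For{each agent $i$, with all random choices independent}
\State Let the \emph{head} $H_i$ consist of her $\min\{3kb,m\}$ best goods, breaking ties by index
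\State For $s\in\Z$, let \emph{level} $s$ be $L_{i,s}=\{g\notin H_i:2^{s-1}<v_i(g)\le2^s\}$
\State Declare each non-empty level \emph{active} with probability $1-(1-q)^{|L_{i,s}|}$
\State Let $s_1>s_2>\cdots$ be the active levels, and draw $G_{i,1},G_{i,2},\dots$ from $\nu$
\State Let row $(i,0)$ be the indicator vector of $H_i$
\State For $t\ge1$, let row $(i,t)$ equal $v_i(g)/2^{s_t}$ on $L_{i,s_t}$ and $0$ elsewhere
\State For $t\ge0$, give row $(i,t)$ the width $\sigma_{i,t}=\sigma\big(1+(G_{i,1}+\dots+G_{i,t})/p\big)$
\EndFor
\State \textbf{return} the partition computed by Sign-and-Split$(M,[k])$ for these rows and widths
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg:main} is $\eps$-DP.
\end{lemma}

\begin{proof}
The algorithm uses $v_i$ only through its \emph{description}, which consists of the head, the levels, and the entry $v_i(g)/2^s$ of each good $g$ in level $s$. It can be run on any description, whether or not it comes from a valuation.

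Changing $v_i(g)$ preserves the relative order of the other goods. It therefore affects only $g$ and at most one more good, which enters or leaves the head. Hence adjacent instances are connected by at most four operations, each of which inserts one good into the description or deletes one from it. We fix an output and show that an insertion changes its probability by a factor between $e^{-75q}$ and $e^{75q}$. Since $300q=\eps$, this proves the lemma.

An insertion into the head changes one entry by $1$ and nothing else, so Theorem~\ref{thm:split}(a) applies directly.

Now consider an insertion into a level of agent $i$ that contains $L\ge0$ goods. Condition on the activity of all other levels and on the increments of the other agents. We compare three probabilities of the fixed output, each averaged over the increments of agent $i$. Let $P_0$ be the probability when the level is inactive, which the insertion does not affect. Let $P_1$ and $P_1'$ be the probabilities when it is active, before and after the insertion. For $L=0$, we define $P_1$ by letting the level occupy its position with a zero row. By Theorem~\ref{thm:split}(a), $e^{-q}P_1\le P_1'\le e^qP_1$. We claim that
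\begin{equation}\label{eq:activate}
P_1\le27\,e^{qL}P_0 .
\end{equation}
Suppose that the level has position $t$ when active. Replacing its row by a zero row costs a factor of at most $e^{qL}$, and the zero row can then be deleted. The remaining rows are those of the inactive case, but their widths are generated by the increments
\[
G_{i,1},\ \dots,\ G_{i,t-1},\ G_{i,t}+G_{i,t+1},\ G_{i,t+2},\ \dots
\]
By \eqref{eq:conv}, any finite list of increments is at most $27$ times as likely here as in the inactive case. This proves \eqref{eq:activate}.

Let $\alpha=1-(1-q)^L$. The probabilities of the output before and after the insertion are
\[
P=(1-\alpha)P_0+\alpha P_1,\qquad P'=(1-q)(1-\alpha)P_0+\big(\alpha+q(1-\alpha)\big)P_1' .
\]
As $e^{-q}\ge1-q$, we have $P'\ge(1-q)P\ge e^{-75q}P$. In the other direction, $P'\le e^q\big(P+q(1-\alpha)P_1\big)$. If $qL\le1$, then \eqref{eq:activate} gives $(1-\alpha)P_1\le74(1-\alpha)P_0\le74P$. If $qL>1$, then $1-\alpha\le1/e\le\alpha$, and so $(1-\alpha)P_1\le P$. In both cases $P'\le e^q(1+74q)P\le e^{75q}P$.
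\end{proof}

Let $\tau_i=\min_{g\in H_i}v_i(g)$. The next lemma shows that the error outside the head is small in units of $\tau_i$, although the algorithm never uses this number.

\begin{lemma}\label{lem:accuracy}
With probability at least $1-\beta$, for all $a\in[k]$ and all $i\in N_a$,
\[
\Big||A_a\cap H_i|-\frac{|H_i|}k\Big|\le b
\qquad\text{and}\qquad
\Big|v_i(A_a\setminus H_i)-\frac{v_i(M\setminus H_i)}k\Big|\le b\,\tau_i .
\]
\end{lemma}

\begin{proof}
Write $b_0=\sigma\sqrt p+p/q$, fix $a$ and $i\in N_a$, and let $\Delta_t=X_{i,t}(A_a)-X_{i,t}(M)/k$. The matrix built by the algorithm is layered. Since all increments are at least $1$, the widths satisfy the hypothesis of Theorem~\ref{thm:split}(b). Condition on the active levels, apply that theorem for fixed increments, and then average over the increments. As $\|\sigma_{i,t}\|_p=O((t+1)\sigma)$, we obtain
\[
\|\Delta_t\|_p=O\big((t+1)b_0\big).
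\]
For $t=0$, this bounds the $p$-norm of the first quantity in the lemma by $O(b_0)$.

The second quantity is the absolute value of a sum over the non-empty levels. Each of them satisfies $2^s<2\tau_i$, so the $t$-th active level satisfies $2^{s_t}<2^{2-t}\tau_i$. The active levels thus contribute
\[
\Big\|\sum_{t\ge1}2^{s_t}\Delta_t\Big\|_p\le\sum_{t\ge1}2^{2-t}\tau_i\cdot O\big((t+1)b_0\big)=O(b_0\tau_i).
\]
These bounds hold for every choice of active levels, and hence also without conditioning.

An inactive level $s$ with $L$ goods contributes at most $2^sL$ in absolute value, and
\[
\big\|L\cdot\mathbf 1[\text{the level is inactive}]\big\|_p=L(1-q)^{L/p}\le Le^{-qL/p}\le p/q .
\]
The numbers $2^s$ sum to at most $4\tau_i$ over the non-empty levels, so the inactive levels contribute $O(b_0\tau_i)$ in $p$-norm as well.

None of the hidden constants depends on $b$. By \eqref{eq:markov}, for a sufficiently large $C$ each of the at most $2nk$ inequalities fails with probability at most $e^{-p}\le\beta/(2nk)$.
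\end{proof}

The two theorems now follow by the argument of \citet{MS22}, in which head goods pay for the remaining error.

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Privacy is Lemma~\ref{lem:privacy}. Assume the event of Lemma~\ref{lem:accuracy}, and fix an agent $i$ and bundles $a,a'$. The set $S=A_{a'}\cap H_i$ has at most $4b$ goods. If $H_i=M$, then $A_{a'}\setminus S$ is empty. Otherwise $|H_i|=3kb$, so $A_a$ contains at least $2b$ goods of $H_i$, and
\[
v_i(A_a)\ge2b\tau_i+\frac{v_i(M\setminus H_i)}k-b\tau_i\ge v_i(A_{a'}\setminus S).
\]
The partition is therefore consensus EF$c$ for $c=4b$. The stated bound is \eqref{eq:simplify} with $d=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Again, privacy is Lemma~\ref{lem:privacy}, and we assume the event of Lemma~\ref{lem:accuracy}. Let $S$ consist of the $\min\{4b,m\}$ best goods of agent $i$. If $m\le3nb$, then $v_i(S)\ge v_i(M)/n$. Otherwise $S\subseteq H_i$. The best $3b$ goods carry at least a $1/n$ fraction of $v_i(H_i)$, so $v_i(S)\ge v_i(H_i)/n+b\tau_i$, and
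\[
v_i(A_i\cup S)\ge v_i(S)+v_i(A_i\setminus H_i)\ge\frac{v_i(H_i)}n+\frac{v_i(M\setminus H_i)}n=\frac{v_i(M)}n .
\]
In both cases $S\setminus A_i$ certifies PROP$c$ for $c=4b$. The stated bound is \eqref{eq:simplify} with $d=1$.
\end{proof}

Together with Theorem~\ref{thm:lower}, these theorems determine the price of privacy in the following cases.

\begin{corollary}\label{cor:tight}
Let $\Lambda=\ln(n/\beta)\ge\Lambda_0$ and $m\ge n\Lambda/\eps^2$. The smallest $c$ for which an $\eps$-DP algorithm achieves PROP$c$ with probability $1-\beta$ on all additive instances is $\Theta(\Lambda/\eps)$. The same holds for EF$c$, and for consensus EF$c$ with $k=n$, whenever $\eps^2n\log n=O(\Lambda)$, and in particular whenever $n$ is fixed.
\end{corollary}

For consensus with general $n$ and sufficiently many goods, Theorem~\ref{thm:lower} and the bound of \citet{MM25} give $c=\Omega(\sqrt n+\Lambda/\eps)$. When $\beta$ is polynomially small in $n$, Theorem~\ref{thm:ef} matches this up to a factor $O(\log n)$. The near-optimality for consensus stated in the introduction refers to this range of $\beta$.

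\section{Discussion and Open Questions}

We showed that, for additive valuations, the fairness lost to entry-level privacy can be bounded independently of the number of goods. The logarithmic lower bounds of \citet{MS23} are thus a cost of connectivity. Our bounds are tight for proportionality with any number of agents, and for envy-freeness with any fixed number of agents.

The main remaining question concerns the dependence on $n$. For fixed $\eps$, polynomially small $\beta$ and unbounded $m$, the best guarantee for envy-freeness lies between $\Omega(\log n)$ and $O(\sqrt n\log n)$. Going below $\sqrt n$ would require giving up consensus. For consensus itself, it is open whether $O(\sqrt n)$ is possible with no dependence on $m$. Our analysis loses one factor $\sqrt{\log n}$ in Lemma~\ref{lem:tame} and another in the union bound. Finally, we do not know how to sample from the signing distribution efficiently, and it would be interesting to obtain guarantees independent of $m$ in polynomial time.

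\end{document}
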